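\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\mud}{\mu_{\scriptscriptstyle\Delta}}
\newcommand{\Rb}{\overline R}
\newcommand{\var}{\operatorname{var}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}.}

\begin{document}

\begin{center}
{\Large\bf Two-Sided Concentration Inequalities for\\
Non-Uniformly Hyperbolic Dynamical Systems\\[1mm]
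with Arbitrary Return Times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We determine, up to constants, how much an observable
$K(x,f(x),\ldots,f^{n-1}(x))$ can fluctuate on a Young tower when only the
H\"older constants $L_j$ of $K$ are known. Cut the orbit into its excursions,
give each excursion an independent random sign, and add up the $L_j$ with these
signs. We prove that the tail of $K$ around its median is dominated by the tail
of this sum. On the tower the bound is attained, for every sequence $(L_j)$ and
at every level of deviation. The return time need only be integrable, and the
system may be invertible with slow contraction. We also give a formula for the
bound in terms of the law of the return time, and we deduce the optimal form of
Devroye inequality for every such tower.
\end{abstract}

\section{Introduction}

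We study the fluctuations of a function $K(x,f(x),\ldots,f^{n-1}(x))$ of a whole
orbit segment, when $f$ is non-uniformly hyperbolic in the sense of L.-S. Young
\cite{Y98,Y99}. An orbit of such a system is a succession of excursions away
from a reference set. Expansion and contraction are only guaranteed when an
excursion ends, so the law of its length $R$ governs the statistics. About $K$
we only know its H\"older constants $L_0,\ldots,L_{n-1}$, one for each variable.

When $R$ has an exponential tail, Chazottes, Collet and Schmitt \cite{CCS} proved
Devroye inequality, $\var(K)\le C\sum_jL_j^2$. They asked for an exponential
inequality, as in \cite{CMS}, and for results with slower tails. After a first
result on intermittent maps \cite{CCRV}, both questions were answered by
Chazottes and Gou\"ezel \cite{CG}. They obtained Gaussian concentration for
exponential tails, and a bound on the moment of order $2q-2$ when $R\in L^q$,
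$q\ge2$. Gou\"ezel and Melbourne \cite{GM} bounded all moments when the tail of
$R$ is $O(k^{-q})$, $q>1$, and Dedecker, Gou\"ezel and Merlev\`ede \cite{DGM}
proved Fuk--Nagaev inequalities under the same assumption. Stretched exponential
tails were treated for expanding maps by Cuny, Dedecker and Merlev\`ede
\cite{CDM}, and nonstationary systems by Korepanov and Lepp\"anen \cite{KL}. For
Birkhoff sums of invertible systems with slow contraction, see the recent work of
Alves, Matias and Melbourne \cite{AMM}.

Each of these results concerns one family of tails and is expressed through
$\ell^r$-norms of the sequence $L=(L_j)$. Their optimality is tested on
Birkhoff sums, for which $L$ is constant. For other sequences they can be far
from the truth, since they ignore the \emph{times} at which $K$ is sensitive.
They need not even be comparable with one another, as noted in
\cite[Section 2]{DGM}.

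Here we find the right bound for each $L$ and each integrable $R$. Let
\[
W_L=\sum_{B}\varepsilon_B\sum_{j\in B}L_j ,
\]
where $B$ runs over the time intervals occupied by the excursions and the
$\varepsilon_B$ are independent fair signs. We prove that, for all $t>0$,
\[
\mu\big(|K-\operatorname{median}(K)|>Ct\big)\le C\,\PP(|W_L|>t),
\]
with $C$ independent of $n$, $K$ and $t$. On the tower, the reverse inequality
holds for a suitable $K$, so only the constant can be improved. Both sides are
equivalent to a deterministic quantity built from $L$ and the law of $R$. For
the variance this gives
\begin{equation}\label{introvar}
\var(K)\le C\sum_{i,j}L_iL_j\int(R-|i-j|)_+ ,
\end{equation}
which is again sharp for each $L$. For exponential tails we recover the Gaussian
bound of \cite{CG}; the gain is for slower tails.

We keep the martingale scheme of \cite{CMS,CCS,CG}, and we borrow from \cite{CG}
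the device of freezing some variables. The main new step is the estimate of the
martingale increments. Instead of using transfer operators, we compare them with
the weights of individual excursions through a kernel that satisfies Schur's
test. Unlike a convolution estimate, this comparison survives the truncation of
heavy excursions. The kernel comes from the classical coupling of two
independent renewal processes (see \cite{Lin}). For the converse we combine
Hoffmann-J\o rgensen's argument (see \cite{LT}) with a recursion for a partition
function of intervals. The form of the answer is inspired by the two-sided
estimates known for sums of independent variables \cite{MS,HM,KN}.

One issue is left open. Our lower bound concerns the tower. It cannot pass to
every system modelled by that tower, because a system may have towers with
needlessly long excursions. For the standard intermittent maps we check that
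\eqref{introvar} is sharp on the interval itself, but we do not prove the
corresponding statement for the whole tail.

\bigskip

{\em Outline of the paper}. Sect.~\ref{setup} describes the systems and
Sect.~\ref{main} states the results. Sect.~\ref{prep} contains the coupling
estimate. The upper bound is proved in Sect.~\ref{upper}, its optimality in
Sect.~\ref{lower}, and the corollaries in Sect.~\ref{cons}.

\section{A class of non-uniformly hyperbolic systems}\label{setup}

We use the symbolic description of Young towers, which covers invertible and
non-invertible systems at once.

\head{The base}
Let $\cA$ be a finite or countable alphabet with at least two letters. Let $\nu$
be a shift-invariant probability measure on $\cA^\Z$ giving positive mass
$\nu[w]$ to the cylinder of each word $w$. We assume bounded distortion: there
are $C_0>0$ and $\theta\in(0,1)$ such that, for all words $u,v,w$, possibly empty,
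\begin{equation}\label{gibbs}
\left|\log\frac{\nu[uvw]\,\nu[v]}{\nu[uv]\,\nu[vw]}\right|\le C_0\,\theta^{|v|}.
\end{equation}
This condition is invariant under time reversal. We put $Q=e^{C_0}$.

\head{Return times and the tower}
Let $R:\cA\to\{1,2,\ldots\}$, viewed also as a function of the coordinate $a_0$.
We assume only that
\[
\Rb:=\int R\,d\nu<\infty,\qquad \gcd\{R(a):a\in\cA\}=1 .
\]
The tower is $\Delta=\{(\underline a,q):\underline a\in\cA^\Z,\ 0\le q<R(a_0)\}$.
The map $F$ increases $q$ by one when this is possible. Otherwise it shifts
$\underline a$ and resets $q$ to $0$. It preserves the probability measure
$\mud=(\nu\times\text{counting})/\Rb$. The distance between
$z=(\underline a,q)$ and $z'=(\underline a',q')$ is
\[
d_\Delta(z,z')=\theta^{s(z,z')},\qquad
s(z,z')=\begin{cases}\inf\{|i|:a_i\ne a_i'\}&\text{if }q=q',\\ 0&\text{otherwise.}\end{cases}
\]

\head{Systems modelled by the tower}
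Let $f$ be a map of a metric space $(M,d)$ preserving a probability measure
$\mu$. We say that $(M,f,\mu)$ is modelled by the tower if there is a map $\pi$
into $M$, defined on an invariant subset of $\Delta$ of full measure, such that
\begin{equation}\label{model}
f\circ\pi=\pi\circ F,\qquad \mu=\mud\circ\pi^{-1},\qquad
d(\pi z,\pi z')\le C\,d_\Delta(z,z').
\end{equation}
Thus distances need to shrink only with the number of returns.

This is the usual setting of \cite{Y98,Y99}, after passing to the natural
extension; the letters label the branches of the return map. Indeed, let $g_u$
be the inverse Jacobian, for the invariant measure, of the branch of the
quotiented return map with itinerary $u$. By Young's distortion estimates,
$\log g_u$ oscillates by at most $C_0\theta^{|v|}$ on the cylinder $[v]$. Both
$\nu[uvw]/\nu[vw]$ and $\nu[uv]/\nu[v]$ are averages of $g_u$ over subsets of
$[v]$, which gives \eqref{gibbs}. For the systems of \cite{CCS}, the last
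condition in \eqref{model} follows from Lemma 4.1 there. The assumption on the
$\gcd$ is discussed at the end of Sect.~\ref{main}.

\head{Tiles}
All intervals are finite nonempty intervals of $\Z$. We identify
$z=(\underline a,q)$ with a tiling of $\Z$ by consecutive intervals, the
\emph{tiles}. The $i$-th tile has length $R(a_i)$ and carries the label $a_i$,
and the $0$-th tile begins at $-q$. The tiles are the excursions of the orbit of
$z$. The first site of a tile is called a \emph{cut}. For an interval $I$ we put
\[
p(I)=\nu(R=|I|),\qquad\text{so that}\qquad \mud(I\text{ is a tile})=p(I)/\Rb .
\]
Sums over $I$ or $J$ run over the set $\cI$ of intervals with $p(I)>0$. Note
that $\sum_{I\ni j}p(I)=\Rb$ for each $j$.

\section{The concentration inequality}\label{main}

Let $L=(L_0,\ldots,L_{n-1})$ be nonnegative numbers and $0<\eta\le1$. A function
$K:M^n\to\R$ is {\bf separately $\eta$-H\"older with constants $L$} if
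\[
|K(x_0,\ldots,x_{n-1})-K(x'_0,\ldots,x'_{n-1})|\le\sum_jL_j\,d(x_j,x_j')^\eta .
\]
We set $L_j=0$ for the other $j\in\Z$, and $L(S)=\sum_{j\in S}L_j$ for
$S\subset\Z$. We write $K_n(x)=K(x,f(x),\ldots,f^{n-1}(x))$. Let
\[
W_L=\sum_{B\text{ tile of }z}\varepsilon_B\,L(B),
\]
where $z$ has law $\mud$ and, given $z$, the $\varepsilon_B$ are independent fair
signs. Constants $C$ and $c$ depend only on the system and on $\eta$, unless
stated otherwise.

\begin{theorem}[Comparison inequality]\label{thm1}
Let $(M,f,\mu)$ be modelled by a tower as in Sect.~\ref{setup}, and let
$0<\eta\le1$. There is $C$ such that, for every $n$, every separately
$\eta$-H\"older $K$ with constants $L$, every median $m$ of $K_n$ and every $t>0$,
\begin{equation}\label{eqmain}
\mu(|K_n-m|>Ct)\le C\,\PP(|W_L|>t).
\end{equation}
\end{theorem}

To state the converse, we introduce the concentration function of the tower,
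\[
\alpha_L(t)=\sup\ \mud(|K_n-m|>t).
\]
The supremum is over all $K:\Delta^n\to\R$ that are separately Lipschitz with
constants $L$, and over all medians $m$ of $K_n$. We also put
$N_L(u)=\sum_{I:L(I)>u}p(I)$ and
\begin{multline}\label{theta}
\Theta_L(t)=\inf_{u,\lambda,S}\Big\{N_L(u)+\exp\Big(-\lambda t+\lambda L(S)\\
+\sum_Ip(I)\big[\cosh\big(\lambda\min(L(I\setminus S),u)\big)-1\big]\Big)\Big\},
\end{multline}
where $u>0$, $\lambda\ge0$ and $S\subset\{0,\ldots,n-1\}$. The first term
accounts for a single heavy excursion. The second is a Chernoff bound for the
others, once the variables in $S$ have been frozen. Clearly $\Theta_L\le1$.

\begin{theorem}[The concentration function of a tower]\label{thm2}
For every tower as in Sect.~\ref{setup} there is $C$ such that, for all $n$, $L$
and $t>0$,
\begin{align}
\alpha_L(Ct)&\le C\,\Theta_L(t),\label{A}\\
\Theta_L(Ct)&\le C\,\PP(|W_L|>t),\label{B}\\
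\PP(|W_L|>Ct)&\le C\,\alpha_L(t).\label{C}
\end{align}
\end{theorem}

The three functions are therefore equivalent. Since $\Theta_L$ depends on the
tower only through the law of $R$, one may define $W_L$ with independent return
times. Moreover \eqref{theta} only involves integrals of nondecreasing functions
of $R$, so an upper bound on the tail of $R$ can be inserted in it directly.

Theorem \ref{thm1} follows from \eqref{A} and \eqref{B}. Indeed \eqref{gibbs}
remains true with $\theta^\eta$ in place of $\theta$. For the corresponding
distance, $K(\pi z_0,\ldots,\pi z_{n-1})$ is separately Lipschitz with constants
$CL$, and it extends to $\Delta^n$ by continuity. This also shows that the left
side of \eqref{eqmain} is at most $C\Theta_L(t)$.

\head{Consequences}
In the three corollaries, the system and $K$ are as in Theorem \ref{thm1}, and
$\E K_n=\int K_n\,d\mu$.

\begin{corollary}[Convex order]\label{corcx}
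There is $C$ such that, for every convex $\Phi:\R\to\R$,
\[
\int\Phi(K_n-\E K_n)\,d\mu\le\E\,\Phi(CW_L).
\]
\end{corollary}

\begin{corollary}[Optimal Devroye inequality and moments]\label{cormom}
Put $V_r=\sum_Ip(I)L(I)^r$. For each $r\ge2$ there is $C_r$ such that
\[
\int|K_n-\E K_n|^r\,d\mu\le C_r\big(V_2^{r/2}+V_r\big).
\]
On the tower, for each $L$, some $K$ satisfies the reverse inequality with
$C_r^{-1}$ in place of $C_r$. In particular the largest possible variance on the
tower is comparable to
\[
V_2=\sum_{i,j}L_iL_j\,\rho(|i-j|),\qquad \rho(k):=\int(R-k)_+\,d\nu ,
\]
and Devroye inequality holds there if and only if $R\in L^2$.
\end{corollary}

\begin{corollary}[Explicit tails]\label{cortail}
Let $\psi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with
$\int R^2e^{\psi(R)}d\nu<\infty$. For $0<t<\|L\|_1$, let $\kappa(t)$ be the
least cardinality of a set $S$ with $L(S)>t$. Then, with $C$ depending also on
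$\psi$,
\[
\mu(|K_n-\E K_n|>Ct)\le C\exp\Big(-\min\Big\{\frac{t^2}{\|L\|_2^2},\ \psi(\kappa(t))\Big\}\Big).
\]
\end{corollary}

One has $\kappa(t)>t^2/\|L\|_2^2$ and $\kappa(t)>t/\|L\|_\infty$. Taking
$\psi(x)=cx$ gives the Gaussian inequality of \cite{CG}. Taking
$\psi(x)=cx^\gamma$, $0<\gamma<1$, gives a bound of the type proved in \cite{CDM}
for expanding maps. For Birkhoff averages of an invertible system with such tails
and slow contraction, the large deviation bound is $\exp(-cn^\gamma)$, where
\cite[Theorem C]{AMM} gives $\exp(-cn^{\gamma/(2+2\gamma)})$. Intermediate tails,
such as $e^{-k/\log k}$ or $e^{-\log^2k}$, are covered as well.

\head{Examples}
Suppose that $\nu(R>k)\asymp k^{-q}$ with $1<q<2$. Let $K$ depend on $N$
observations made every $h$ steps, each with constant $1$. The bound of
\cite[Theorem 1.9]{GM} on the variance is $CN^{3-q}$, whatever $h$. The true
order, by Corollary \ref{cormom}, is $N+h^{1-q}N^{3-q}$.

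Next, consider the intermittent map of \cite{LSV}, equal to
$x(1+2^\gamma x^\gamma)$ on $[0,1/2)$ and to $2x-1$ on $[1/2,1]$, with
$0<\gamma<1$. The first return to $[1/2,1]$ gives a tower with
$\rho(k)\asymp(1+k)^{1-1/\gamma}$. Here the variance bound is sharp on $[0,1]$
itself, for each $L$. Let $v\ge0$ be a nonzero Lipschitz function supported in
$[1/2,1]$. By \cite{Go}, the covariance of $v$ and $v\circ f^k$ is asymptotic to
a positive multiple of $k^{1-1/\gamma}$. Hence
$\var(\sum_jL_j\,v\circ f^j)\ge cV_2-C\|L\|_2^2$. Averaging over signs shows that
some sum $\sum_j\pm L_j\,v\circ f^j$ has variance at least $\|L\|_2^2\var(v)$.
The larger of these two variances is at least $c'V_2$.

\head{The median cannot be replaced by the mean}
Suppose that $\nu(R>k)\asymp1/(k\log^2k)$ and $L_0=\cdots=L_{n-1}=1$. On the
tower, let $K_n$ count the sites of $[0,n)$ that lie in tiles longer than $n$.
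Then $\E K_n\asymp n/\log n$, while $K_n=0$ with probability tending to $1$. Fix
$\delta>0$ and let $t=\delta n/\log n$. A tile longer than $t$ meets $[0,n)$ with
probability $O(1/\log n)$. The other tiles contribute to $W_L$ a term of variance
$O(nt/\log^2n)=o(t^2)$. Thus $\PP(|W_L|>t)\to0$, and \eqref{eqmain} fails with
$\E K_n$ in place of $m$.

\head{Periodic towers}
If $\gcd R=h>1$ and $\mu$ is ergodic for $f^h$, Theorem \ref{thm1} still holds.
On the set $\{h\text{ divides }q\}$, the map $F^h$ is a tower with return time
$R/h$. Its measure projects to an $f^h$-invariant probability bounded by $h\mu$,
hence to $\mu$. Apply \eqref{A} and \eqref{B} to this tower, grouping the
variables $h$ by $h$. The resulting sum of signs is $W_L$ conditioned on an event
of probability $1/h$.

\section{Preparatory notions and results}\label{prep}

From now on we work on the tower.

\subsection{Laying the tiles from left to right}

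Let $P$ be the law of $(a_0,a_1,\ldots)$ under $\nu$. For a left-infinite
sequence $x$, let $x^{(r)}$ be the word formed by its last $r$ letters. By
\eqref{gibbs}, the ratio $\nu[x^{(r)}w]/\nu[x^{(r)}]$ has a limit $P_x[w]$ as
$r\to\infty$, and it lies within a factor $\exp(C_0\theta^r)$ of this limit. By
dominated convergence the $P_x$ are probability measures. They are the
conditional laws of the future given the past, and
$P_x[aw]=P_x[a]P_{xa}[w]$. Moreover
\begin{gather}
Q^{-1}P\le P_x\le QP,\label{dist1}\\
|P_x[a]-P_{x'}[a]|\le C\theta^rP_x[a]\quad\text{if $x$ and $x'$ have the same last $r$ letters.}\label{dist2}
\end{gather}
The bounds \eqref{dist1} also hold for the conditional law given a finite word.

A \emph{state ending at $k$} is a labelled tiling $\sigma$ of $(-\infty,k)$. We
write $\sigma a$ for the state obtained by adding a tile with label $a$. We write
$P_\sigma$ and $E_\sigma$ for the law and expectation obtained by continuing
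$\sigma$ according to $P_x$, where $x$ is its sequence of labels.

Let $\cF_k$ be the $\sigma$-algebra generated by the labelled tiles that begin at
or before $k$. The event that $k$ is a cut belongs to $\cF_{k-1}$. On this event,
the conditional law of $z$ given $\cF_{k-1}$ is $P_{\sigma_k}$, where $\sigma_k$
is the restriction of $z$ to $(-\infty,k)$.

We use one result of Young \cite[Theorem 1]{Y99}: a one-sided tower with bounded
distortion, integrable return time and $\gcd R=1$ is exact, hence mixing. Applied
to the time-reversed tower, it says that $\bigcap_k\cF_k$ is trivial. By mixing,
the $P$-probability that a tiling laid from $0$ has a cut at $i$ tends to $1/\Rb$.
Fix $n_0\ge1$ such that it is at least $1/(2\Rb)$ for $i\ge n_0$. If $\sigma$
ends at $k$, then \eqref{dist1} gives, with $c_0=1/(2Q^2\Rb)$,
\begin{equation}\label{tileprob}
\begin{aligned}
P_\sigma(I\text{ is a tile})&\le Q\,p(I)&&\text{if }I\subset[k,\infty),\\
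P_\sigma(I\text{ is a tile})&\ge c_0\,p(I)&&\text{if }I\subset[k+n_0,\infty).
\end{aligned}
\end{equation}

\subsection{Admissible kernels}

A kernel $G:\cI\times\cI\to[0,\infty)$ acts on nonnegative functions by
$G\ell(I)=\sum_JG(I,J)\ell(J)$. We call it \emph{$A$-admissible} if it satisfies
Schur's conditions
\[
\sum_JG(I,J)\le A\quad\text{for all }I,\qquad
\sum_Ip(I)G(I,J)\le A\,p(J)\quad\text{for all }J.
\]
The constants $A$ add under sums of kernels and multiply under composition. Let
$\chi$ be convex and nondecreasing on $[0,\infty)$ with $\chi(0)=0$. Jensen's
inequality gives $\chi(G\ell(I))\le A^{-1}\sum_JG(I,J)\chi(A\ell(J))$, so
\begin{equation}\label{schur}
\sum_Ip(I)\,\chi(G\ell(I))\le\sum_Jp(J)\,\chi(A\ell(J)).
\end{equation}

\subsection{A coupling estimate}\label{coupling}

Fix a letter $a_*$ and an integer $r_0\ge1$. Given $I=[k,k+h)\in\cI$, lay two
independent tilings with law $P$, the first from $k+h$ and the second from $k$.
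Denote their joint law and expectation by $P^I$ and $E^I$. Let $T$ be the first
site at which both tilings have a cut immediately preceded by $r_0$ tiles
labelled $a_*$.

Put $t_{-1}=k$ and $t_0=k+h$. For $r\ge0$, consider the two tiles containing
$t_r$, one in each tiling. Let $J_r$ be the one reaching further to the right
(the first in case of a tie), and let $t_{r+1}$ be the first site after $J_r$.
With $\cN=\min\{r:t_r\ge T\}$, we have
\begin{equation}\label{cover}
[k,T)\subset I\cup J_0\cup\cdots\cup J_{\cN-1}.
\end{equation}
Let $B'_0,B'_1,\ldots$ be the tiles of a third independent tiling with law $P$,
laid from $0$. Define
\begin{align*}
V(I,J)&=P^I(J_r=J\text{ for some }r<\cN),\\
U(I,J)&=(1-\theta)\sum_{r\ge0}\theta^r\,(P^I\otimes P)(T+B'_r=J).
\end{align*}

\begin{lemma}\label{lemcoupling}
The time $T$ is almost surely finite. The kernel $U$ is $1$-admissible, and $V$
is $A$-admissible for some $A$ depending only on the tower, $a_*$ and $r_0$.
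\end{lemma}

\begin{proof}
In this proof constants may depend on $a_*$ and $r_0$. Let $\cG_r$ be generated
by the labelled tiles of the two tilings that begin at or before $t_{r-1}$, with
$\cG_0$ trivial. Given $\cG_r$, one tiling has been laid up to $t_r$ and the other
up to a site of $[t_{r-1},t_r]$. Their continuations are independent and satisfy
\eqref{dist1}. The event $\{\cN\ge r\}=\{T>t_{r-1}\}$ belongs to $\cG_r$.

Given $\cG_r$, with probability at least some $c>0$ both tilings have a cut at
$t_r+n_0$ followed by $r_0$ tiles labelled $a_*$. In that case $T\le t_r+n_1$,
where $n_1=n_0+r_0R(a_*)$, and so $\cN\le r+n_1$. Thus
$P^I(\cN>r+n_1)\le(1-c)P^I(\cN\ge r)$. It follows that $T<\infty$ and that
$E^I\cN\le C$, uniformly in $I$.

Let $g_r=t_r-t_{r-1}$. In either tiling, the tile containing $t_r$ begins at
$t_r-i$ for some $0\le i\le g_r$. Hence
\[
E^I(g_{r+1}\mid\cG_r)\le2Q\sum_{i=0}^{g_r}\rho(i)\le\tfrac12g_r+C,
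\]
because $\rho(i)=\int(R-i)_+d\nu$ tends to $0$. The numbers
$e_r=E^I(g_r\mathbf 1_{\{\cN\ge r-1\}})$ therefore satisfy $e_0=h$ and
$e_{r+1}\le\frac12e_r+CP^I(\cN\ge r)$. Summing over $r$,
\begin{equation}\label{ET}
E^I(T-k)\le\sum_{r\ge0}e_r\le2h+C\le C'h .
\end{equation}

The row sums of $V$ equal $E^I\cN$. Let $J$ begin at $j$. If $J=J_r$ with
$r<\cN$, then $k\le j<T$ and $J$ is a tile of one of the two tilings. The event
$\{T>j\}$ is determined by the tiles that begin before $j$. So
$V(I,J)\le2Q\,p(J)\,P^I(k\le j<T)$. The law of $T-k$ depends only on $h$. Summing
first over $k$, and using \eqref{ET}, we get
\[
\sum_Ip(I)V(I,J)\le2Q\,p(J)\sum_h\nu(R=h)\,C'h=2QC'\Rb\,p(J).
\]

The row sums of $U$ equal $1$. For fixed $h$ and $r$, the sum over $k$ of the
probability that $T+B'_r=J$ is $P(|B'_r|=|J|)=p(J)$. Hence
$\sum_Ip(I)U(I,J)=p(J)$.
\end{proof}

\section{Proof of the upper bound}\label{upper}

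We deduce \eqref{A} from the following statement.

\begin{proposition}\label{propU}
Let $K:\Delta^n\to\R$ be separately Lipschitz with constants $L$, and let $m$
satisfy $\mud(K_n\le m)\ge1/2$. For any family $\cB\subset\cI$ put
\[
N=\sum_{I\in\cB}p(I),\qquad
\Psi(\lambda)=\sum_{I\notin\cB}p(I)\big[\cosh(\lambda L(I))-1\big].
\]
Then, for all $t>0$ and $\lambda\ge0$, with $C$ depending only on the tower,
\[
\mud(K_n>m+Ct)\le C\big(N+e^{-\lambda t+\Psi(\lambda)}\big).
\]
\end{proposition}

\noindent{\bf Preparatory truncation of observables}.
Fix $z_*\in\Delta$, and a number $b>0$ to be chosen later. Call an interval
\emph{heavy} if it belongs to $\cB$. Define $\ell=\ell_1+\ell_2$ on $\cI$ by
\[
\ell_1(I)=L(I)\mathbf 1_{\{I\notin\cB\}},\qquad
\ell_2(I)=b\,\mathbf 1_{\{I\in\cB\}} .
\]
For $z\in\Delta$ and $j\in\Z$, let $y_j(z)=z_*$ if the tile containing $j$ is
heavy, and $y_j(z)=F^jz$ otherwise. Suppose that $z$ and $z'$ share a labelled
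tile $B$, together with the $r$ labelled tiles on each side of it. Then
\begin{equation}\label{holder}
\sum_{j\in B}L_j\,d_\Delta(y_j(z),y_j(z'))\le\theta^r\ell_1(B).
\end{equation}

Let $\cH$ be the set of functions $H:\Delta^\Z\to[0,b]$ such that
$|H(y)-H(y')|\le\sum_jL_jd_\Delta(y_j,y'_j)$. Let $\cH_k$ consist of those that
do not depend on the variables $y_j$, $j<k$. We write
$\widehat H(z)=H((y_j(z))_j)$. For $I=[k,k+h)\in\cI$, define
\[
\delta(I)=\sup|E_{\sigma a}\widehat H-E_\sigma\widehat H|\le b,
\]
the supremum being over $H\in\cH_k$, states $\sigma$ ending at $k$, and letters
$a$ with $R(a)=h$.

\begin{lemma}\label{lempast}
Let $H\in\cH$, and let $\sigma$ be a state ending at $k$, with tiles
$B_0,B_1,\ldots$ numbered from the right. Then
\[
|E_{\sigma a}\widehat H-E_\sigma\widehat H|\le\delta([k,k+R(a)))+2\sum_{r\ge0}\theta^r\ell_1(B_r).
\]
If $H\in\cH_{k'}$, the tiles contained in $(-\infty,k')$ may be omitted from the sum.
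\end{lemma}

\begin{proof}
Choose one continuation $z^0$ of $\sigma$. Freezing each variable $y_j$, $j<k$,
at the value $y_j(z^0)$ turns $H$ into a function $H'\in\cH_k$. By
\eqref{holder}, $|\widehat H-\widehat{H'}|\le\sum_r\theta^r\ell_1(B_r)$ on all
continuations of $\sigma$. Tiles on whose variables $H$ does not depend
contribute nothing.
\end{proof}

\noindent{\bf Estimate of the increments}.
The next lemma is the key step.

\begin{lemma}\label{lemkey}
There is a $C$-admissible kernel $G$, depending only on the tower, such that
$\delta\le G\ell$.
\end{lemma}

\begin{proof}
Take $I=[k,k+h)$, $H$, $\sigma$ and $a$ as in the definition of $\delta(I)$.
Continue $\sigma a$ and $\sigma$ independently. By \eqref{dist1}, the law of the
two continuations is at most $Q^2P^I$. We use the notation of
Sect.~\ref{coupling}, with $r_0$ to be chosen. Let $\tau$ and $\tau'$ be the two
states ending at $T$. They have the same last $r_0$ labels. Since $\{T=j\}$
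depends only on the two tilings of $(-\infty,j)$, the difference
$E_{\sigma a}\widehat H-E_\sigma\widehat H$ is the expectation of
$E_\tau\widehat H-E_{\tau'}\widehat H$.

Fix $\tau$ and $\tau'$. Let $H'\in\cH_T$ be obtained from $H$ by freezing the
variables $y_j$, $j<T$, at $z_*$. By \eqref{cover},
\begin{equation}\label{step1}
|H-H'|\le\min\{b,L([k,T))\}\le\ell(I)+\sum_{r<\cN}\ell(J_r).
\end{equation}
Indeed the right side is at least $b$ if one of these intervals is heavy, and at
least $L([k,T))$ otherwise.

Let $w=w_0w_1\ldots$ be a sequence of letters laid from $T$, with tiles
$T+B'_0,T+B'_1,\ldots$. Put
\[
d_r(w)=E_{\tau'w_0\ldots w_r}\widehat{H'}-E_{\tau'w_0\ldots w_{r-1}}\widehat{H'} .
\]
By martingale convergence, the partial sums of $\sum_rd_r(w)$ converge boundedly
to $\widehat{H'}(\tau'w)-E_{\tau'}\widehat{H'}$. This holds $P_{\tau'}$-almost
surely, hence $P_\tau$-almost surely. Therefore
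\begin{equation}\label{step2}
E_\tau\widehat{H'}-E_{\tau'}\widehat{H'}
=\int\big[\widehat{H'}(\tau w)-\widehat{H'}(\tau'w)\big]dP_\tau(w)
+\sum_{r\ge0}\int d_r\,dP_\tau .
\end{equation}
By \eqref{holder}, the bracket is at most $\sum_r\theta^r\ell_1(T+B'_r)$ in
modulus. Given $w_0,\ldots,w_{r-1}$, the function $d_r$ has mean zero under
$P_{\tau'}$. So \eqref{dist2} gives
\[
\Big|\int d_r\,dP_\tau\Big|\le C\theta^{r_0+r}\int|d_r|\,dP_\tau .
\]
By Lemma \ref{lempast},
\[
|d_r|\le\delta(T+B'_r)+2\sum_{i<r}\theta^{r-1-i}\ell_1(T+B'_i).
\]
Insert these bounds in \eqref{step2} and use $P_\tau\le QP$. We obtain
\[
|E_\tau\widehat{H'}-E_{\tau'}\widehat{H'}|
\le C_1(1-\theta)\sum_{r\ge0}\theta^r\int\big[\ell(T+B'_r)+\theta^{r_0}\delta(T+B'_r)\big]dP,
\]
where $C_1$ \emph{does not depend on $r_0$}.

Combine this with \eqref{step1}, integrate over the two continuations, and take
the supremum over $H$, $\sigma$ and $a$. The result is
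\[
\delta\le Q^2\big(2\ell+2V\ell+C_1U\ell\big)+Q^2C_1\theta^{r_0}\,U\delta .
\]
Choose $r_0$ so that $Q^2C_1\theta^{r_0}\le1/2$. By Lemma \ref{lemcoupling}, we
then have $\delta\le V'\ell+\frac12U\delta$ with $V'$ a $C$-admissible kernel.
Since $\delta$ is bounded and $U$ is $1$-admissible, iteration gives the lemma
with $G=\sum_{i\ge0}2^{-i}U^iV'$.
\end{proof}

\noindent{\bf Martingale procedure}.
Let $H=\min\{(K-m)_+,b\}\in\cH$ and $X=\widehat H$. Since $\bigcap_k\cF_k$ is
trivial, we have in $L^2$
\[
X-\E X=\sum_{k\in\Z}D_k,\qquad D_k=\E(X\mid\cF_k)-\E(X\mid\cF_{k-1}).
\]
If $k$ is not a cut, then $D_k=0$. If $k$ is a cut, let $I_k$ be the tile that
begins there and $a$ its label. Then $D_k=E_{\sigma_ka}X-E_{\sigma_k}X$, and
Lemmas \ref{lempast} and \ref{lemkey} give
\[
|D_k|\le G\ell_1(I_k)+G\ell_2(I_k)+2A_k,\qquad
A_k=\sum_{r\ge0}\theta^r\ell_1(B_r(\sigma_k)).
\]
We set $A_k=0$ if $k$ is not a cut, so that $A_k$ is $\cF_{k-1}$-measurable.
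Split $D_k=D_k^1+D_k^2+D_k^3$ in proportion to the three terms of this bound, so
that each $|D_k^i|$ is at most the $i$-th term. Put
\[
X_i=\sum_{|k|\le k_0}\big(D_k^i-\E(D_k^i\mid\cF_{k-1})\big),\qquad i=1,2,3 .
\]
The estimates below are uniform in $k_0$. We shall use the inequality
$\E e^{\lambda(Y-\E Y)}\le\E\cosh(2\lambda Y)$, which follows by symmetrization.
We shall also use $C\Psi(\lambda)\le\Psi(C\lambda)$ for $C\ge1$, which follows
by convexity.

For $X_1$, \eqref{tileprob} gives
\[
\E\big(\cosh(2\lambda D_k^1)\mid\cF_{k-1}\big)\le
1+Q\sum_{I\text{ begins at }k}p(I)\big[\cosh(2\lambda G\ell_1(I))-1\big].
\]
The right side is deterministic. Multiplying over $k$ and applying
\eqref{schur}, we get $\log\E e^{\pm\lambda X_1}\le Q\Psi(C\lambda)$.

For $X_2$, \eqref{schur} with $\chi(x)=x$ gives
\[
\E|X_2|\le2\sum_Ip(I)\,G\ell_2(I)\le CbN .
\]

For $X_3$, successive conditioning shows that
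$e^{\pm2\lambda X_3}/\prod_k\cosh(8\lambda A_k)$ has expectation at most $1$. By
the Cauchy--Schwarz inequality,
\[
\big(\E e^{\pm\lambda X_3}\big)^2\le\E\prod_k\cosh(8\lambda A_k).
\]
For each $r$, every tile of $z$ equals $B_r(\sigma_k)$ for exactly one cut $k$.
Since $\log\cosh$ is convex, the product is at most
$\prod_B\cosh(8\lambda\ell_1(B)/(1-\theta))$, where $B$ runs over the tiles of $z$.
Successive conditioning and \eqref{tileprob} bound the expectation of this last
product by $\exp(Q\Psi(8\lambda/(1-\theta)))$.

Thus there is $C_2\ge1$, depending only on the tower, such that
$\log\E e^{\pm\lambda X_i}\le\Psi(C_2\lambda)$ for $i=1,3$.

\head{Final estimates}
Choose $b=9C_2t$. Apply Markov's inequality to $e^{\pm\lambda X_1/C_2}$, $|X_2|$
and $e^{\pm\lambda X_3/C_2}$, at the level $b/9$, and let $k_0\to\infty$. This gives
\[
\beta:=\mud(|X-\E X|>b/3)\le4e^{-\lambda t+\Psi(\lambda)}+CN .
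\]
The probability that some tile is heavy is at most $N$. Outside this event,
$X=\min\{(K_n-m)_+,b\}$. Hence
\[
\mud(X=0)\ge\tfrac12-N,\qquad \mud(X=b)\ge\mud(K_n>m+b)-N .
\]
One of the two values $0$ and $b$ is at distance more than $b/3$ from $\E X$. So
either $\frac12\le N+\beta$ or $\mud(K_n>m+b)\le N+\beta$. In both cases
$\mud(K_n>m+b)\le2(N+\beta)$. Proposition \ref{propU} is proved.

We now prove \eqref{A}. Let $m$ be a median of $K_n$, and let $u,\lambda,S$ be as
in \eqref{theta}. We may assume $L(S)<t$, since otherwise the exponential in
\eqref{theta} is at least $1$. Let $K'$ be obtained from $K$ by freezing the
variables in $S$ at $z_*$. It has constants $L\mathbf 1_{S^c}$, and
$|K-K'|\le L(S)$. Apply Proposition \ref{propU} to $K'$, with
$\cB=\{I:L(I)>u\}$, with $m+L(S)$ in place of $m$, and with $t-L(S)$ in place of
$t$. This bounds
\[
\mud\big(K_n>m+2L(S)+C(t-L(S))\big)
\]
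by $C$ times the expression between braces in \eqref{theta}. We may take $C\ge2$,
so the same bound holds for $\mud(K_n>m+Ct)$. The same argument applied to $-K$
completes the proof of \eqref{A}.

\section{Proof of optimality}\label{lower}

We shall use L\'evy's inequality \cite[Proposition 2.3]{LT}. For a finite sum of
independent symmetric variables, the probability that some partial sum exceeds
$t$ in modulus is at most twice the probability that the full sum does. The same
bound holds for the probability that some term exceeds $t$ in modulus. The terms
may be taken in any order. We apply this conditionally on the tiling.

\subsection{Proof of (\ref{B})}

Let $\beta=\PP(|W_L|>t)$. Since $\Theta_L\le1$, we may assume
$4Q\Rb\beta\le1/8$. It is enough to prove that
\begin{equation}\label{goal}
\Theta_L(Ct)\le3q\qquad\text{whenever }q>0\text{ and }4Q\Rb\beta\le q\le1/8 .
\end{equation}
Define $\lambda$ by $e^{2\lambda t}=1/(2q)$, so that $e^{\lambda t}\ge2$. In this
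subsection an interval is \emph{heavy} if $L(I)>t$, and \emph{light} otherwise.

\head{Heavy tiles}
The expected number of heavy tiles is $N_L(t)/\Rb$, which is finite. There is at
least one with probability at most $2\beta$. Given the first, the expected number
of later ones is at most $QN_L(t)$, by \eqref{tileprob}. Hence
$N_L(t)\le2\Rb\beta(1+QN_L(t))$, and so
\begin{equation}\label{heavy}
N_L(t)\le q .
\end{equation}

\noindent{\bf Light tiles}.
Let $W'$ be the part of $W_L$ coming from light tiles, summed from left to right.
Consider the event that some partial sum of its terms to the right of $k$ exceeds
$t$ in modulus. Conditioning $\mud$ on a cut at $k$, an event of probability
$1/\Rb$, gives the continuation the law $P$. So by \eqref{dist1} and L\'evy's
inequality, starting from any state ending at $k$, the event has probability at
most $2Q\Rb\beta\le q$.

Mark the successive times at which the running sum has moved by more than $t$
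since the previous mark, or since the start. There are at least $i$ marks with
probability at most $q^i$. Each term is at most $t$ in modulus, so
$|W'|\le(2i+1)t$ when there are exactly $i$ marks. Therefore
\begin{equation}\label{HJ}
\E e^{\lambda W'}\le\sum_{i\ge0}q^ie^{(2i+1)\lambda t}=2e^{\lambda t}\le e^{2\lambda t}.
\end{equation}

\noindent{\bf A partition function}.
Put $\zeta(I)=\cosh(\lambda L(I))-1$ for light $I$, and $\zeta(I)=0$ for heavy
$I$. Call a finite family of intervals \emph{sparse} if any two of its members
are separated by at least $n_0$ sites. Let
\[
\Xi_k=\sum_{\mathcal S}\ \prod_{I\in\mathcal S}c_0\,p(I)\zeta(I),
\]
where $\mathcal S$ runs over the sparse families in $[k,\infty)$, including the
empty one. We have $\E e^{\lambda W'}=\E\prod_B(1+\zeta(B))$. Expand this product
and keep only the sparse families. By \eqref{tileprob} and \eqref{HJ},
\[
1\le\Xi_k\le\E e^{\lambda W'}\le e^{2\lambda t}.
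\]
Also $\Xi_k=1$ for $k\ge n$. The numbers $\varphi_k=\log(\Xi_k/\Xi_{k+1})$ are
thus nonnegative, and $\sum_k\varphi_k\le2\lambda t$.

Distinguishing whether a member of $\mathcal S$ begins at $k$, we find
\[
\Xi_k=\Xi_{k+1}+c_0\sum_{I=[k,k+h)}p(I)\zeta(I)\,\Xi_{k+h+n_0}.
\]
Let $\tilde\varphi_j=\varphi_j+\cdots+\varphi_{j+n_0}$ and
$\tilde\varphi(I)=\sum_{j\in I}\tilde\varphi_j$. For $I=[k,k+h)$ we have
$\Xi_{k+h+n_0}/\Xi_k\ge e^{-\tilde\varphi(I)}$. Divide the recursion by $\Xi_k$,
use $1-e^{-\varphi_k}\le\varphi_k$, and sum over $k$. This gives
\begin{equation}\label{polymer}
\sum_Ip(I)\zeta(I)e^{-\tilde\varphi(I)}\le2\lambda t/c_0,\qquad
\sum_j\tilde\varphi_j\le2(n_0+1)\lambda t .
\end{equation}

\noindent{\bf The variables to be frozen}.
Let $S$ be the set of $j\in[0,n)$ that belong to some $I\in\cI$ with
$\lambda L(I)\le2\tilde\varphi(I)$. A minimal cover of $S$ by such intervals
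covers each site of $\Z$ at most twice. Hence
\[
\lambda L(S)\le4\sum_j\tilde\varphi_j\le8(n_0+1)\lambda t .
\]
If $L(I\setminus S)>0$, then $\tilde\varphi(I)<\lambda L(I)/2$. Moreover, for
$x\ge0$,
\[
\cosh x-1=2\big(\cosh\tfrac x2+1\big)\big(\cosh\tfrac x2-1\big)\ge e^{x/2}\big(\cosh\tfrac x2-1\big).
\]
So \eqref{polymer} yields
\[
\sum_{I\text{ light}}p(I)\big[\cosh\big(\tfrac\lambda2L(I\setminus S)\big)-1\big]\le2\lambda t/c_0 .
\]

To bound $\Theta_L(Ct)$, use in \eqref{theta} this set $S$, the threshold $u=t$
and the parameter $\lambda/2$. By \eqref{heavy}, heavy intervals contribute to
the sum in the exponent at most $qe^{\lambda t/2}\le1\le2\lambda t$. The exponent
is therefore at most
\[
\lambda t\,\big(-C/2+4(n_0+1)+2/c_0+2\big).
\]
For $C$ large this is at most $-2\lambda t=\log(2q)$. Together with
\eqref{heavy}, this proves \eqref{goal}.

\subsection{Proof of (\ref{C})}

Attach an independent fair sign $\varepsilon_B$ to every possible labelled tile
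$B$. For $z=(\underline a,q)$, let $2v_j(z)$ be the sign of the interval
$[j-q,j-q+R(a_0))$ with label $a_0$. The function $v_j$ depends only on
$(a_0,q)$ and takes the values $\pm1/2$, so it is $1$-Lipschitz. Thus, for each
choice of signs, $K^\varepsilon=\sum_jL_jv_j(z_j)$ is separately Lipschitz with
constants $L$, and
\[
K_n^\varepsilon(z)=\tfrac12\sum_{B\text{ labelled tile of }z}\varepsilon_BL(B).
\]
Let $z$ and $z'$ be independent with law $\mud$. In
$K^\varepsilon_n(z)-K^\varepsilon_n(z')$ the common labelled tiles cancel, and
the others carry independent signs.

Since $\cA$ has at least two letters, \eqref{dist1} provides an integer $k_1$
such that $P_x[a]\le1-1/k_1$ for all $x$ and $a$. Fix $z$, and examine from left
to right its labelled tiles that meet $[0,n)$. Each of them is absent from $z'$
with conditional probability at least $1/k_1$, given the outcomes for the earlier
ones. On an enlarged probability space, the absent tiles therefore contain a
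family $\mathcal S$ obtained by keeping each of these tiles independently with
probability $1/k_1$. This construction does not involve the signs. By L\'evy's
inequality, $Y=\sum_{B\in\mathcal S}\varepsilon_BL(B)$ satisfies
\[
\PP(|Y|>2t)\le2\,\PP\big(|K^\varepsilon_n(z)-K^\varepsilon_n(z')|>t\big).
\]
Colouring the tiles independently and uniformly with $k_1$ colours writes $W_L$
as a sum of $k_1$ variables, each with the law of $Y$. Hence
\begin{equation}\label{avg}
\PP(|W_L|>2k_1t)\le2k_1\,\E_\varepsilon\Big[(\mud\otimes\mud)
\big(|K^\varepsilon_n(z)-K^\varepsilon_n(z')|>t\big)\Big].
\end{equation}
The right side is at most $4k_1\alpha_L(t/2)$. This proves \eqref{C} and
completes the proof of Theorem \ref{thm2}.

\section{Proof of the corollaries}\label{cons}

\begin{proof}[Proof of Corollary \ref{corcx}]
Let $Y=K_n(x)-K_n(x')$, where $x$ and $x'$ are independent with law $\mu$. By
Jensen's inequality, $\int\Phi(K_n-\E K_n)\,d\mu\le\E\Phi(Y)$. Both $Y$ and $W_L$
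are symmetric, so we may assume that $\Phi$ is even and $\Phi(0)=0$. Then $\Phi$
is nondecreasing on $[0,\infty)$. Theorem \ref{thm1} gives $A\ge1$ such that
$\PP(|Y|>At)\le A\,\PP(|W_L|>t)$ for all $t>0$. Hence
$\E\Phi(Y)\le A\,\E\Phi(AW_L)\le\E\Phi(A^2W_L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormom}]
Write $W_L=\sum_kd_k$, where $d_k=\varepsilon_{I_k}L(I_k)$ if $k$ is a cut and
$d_k=0$ otherwise. These are martingale differences. By \eqref{tileprob}, the sum
of their conditional variances is at most $QV_2$. Also
$\sum_k\E|d_k|^r=V_r/\Rb$. The Burkholder--Rosenthal inequality
\cite[Theorem 21.1]{Bu} bounds $\E|W_L|^r$ by a constant times the sum of
$(QV_2)^{r/2}$ and $\sum_k\E|d_k|^r$. Corollary \ref{corcx} now gives the upper
bound.

Conversely, Jensen's inequality gives
\[
\E|W_L|^r\ge\E\Big(\sum_BL(B)^2\Big)^{r/2}\ge\max\big\{(V_2/\Rb)^{r/2},\,V_r/\Rb\big\}.
\]
Integrating \eqref{avg} against $rt^{r-1}dt$, we find a choice of signs such that
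$\int|K_n^\varepsilon-\E K_n^\varepsilon|^rd\mud\ge c_r\E|W_L|^r$.

The formula for $V_2$ follows from $\sum_{I\ni i,j}p(I)=\rho(|i-j|)$. Finally, the
supremum of $V_2/\|L\|_2^2$ over $n$ and $L$ is
$\sum_{k\in\Z}\rho(|k|)=\int R^2d\nu$. It is approached by constant sequences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortail}]
Put $A=\int R^2e^{\psi(R)}d\nu$, $\kappa=\kappa(t)$ and
$\omega=\min\{t^2/\|L\|_2^2,\psi(\kappa)\}$. We may assume $t\ge\|L\|_2$, since
otherwise $\omega\le1$. Then $\kappa\ge2$. By Corollary \ref{cormom}, the mean and
any median of $K_n$ differ by at most $C\|L\|_2\le Ct$. By \eqref{A}, it is thus
enough to show that $\Theta_L(Ct)\le Ce^{-\omega}$.

In \eqref{theta}, take $u=t$ and $\lambda=\omega/(2t)$, and let $S$ be the set of
indices of the $\kappa-1$ largest $L_j$. Then $L(S)\le t$, and $L_j\le2t/\kappa$
outside $S$. By concavity of $\psi$,
\[
\lambda\min(L(I\setminus S),t)\le\psi(\kappa)\min(|I|/\kappa,1)\le\psi(|I|).
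\]
We have $\cosh x-1\le x^2e^x/2$ for $x\ge0$, and
$\sum_{|I|=h}L(I)^2\le h^2\|L\|_2^2$. So the sum in the exponent is at most
$A\lambda^2\|L\|_2^2/2\le A\omega/8$. With $C=3+A$, the exponent in the bound
for $\Theta_L(Ct)$ is therefore at most $-\omega$. Finally, $L(I)>t$ forces
$|I|\ge\kappa$, so that
\[
N_L(t)\le t^{-2}\|L\|_2^2\int_{\{R\ge\kappa\}}R^2\,d\nu\le Ae^{-\psi(\kappa)}\le Ae^{-\omega}.\qedhere
\]
\end{proof}

\end{document}
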